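\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,a4wide}
\usepackage{stmaryrd,bm,amsthm,mathtools,amssymb}
\usepackage[final]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ipotesi}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sing}{{\rm Sing}}
\newcommand{\de}{\partial}
\def\a#1{\left\llbracket{#1}\right\rrbracket}
\def\I#1{{\mathcal{A}}_{#1}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\etaa}{{\bm{\eta}}}
\newcommand{\D}{\textup{Dir}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\bB}{{\mathbf B}}
\DeclareMathOperator{\osc}{osc}
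\DeclareMathOperator{\Real}{Re}

\title[A sharp bound for planar multivalued harmonic functions]{A sharp bound on the number of singular points of planar multivalued harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the number of interior singular points of multiplicity $Q$ of a planar $\D$-minimizing $Q$-valued function is at most $CQ$ times its frequency, where $C$ is an absolute constant. This replaces the exponential bound of Ghiraldin and Spolaor, and is optimal up to the value of $C$.
\end{abstract}

\maketitle

$\D$-minimizing multivalued functions are the linear model for the branching of area minimizing currents. Almgren \cite{Alm} showed that on a domain of $\R^m$ their singular set has dimension at most $m-2$, and for $m=2$ this set is discrete \cite{DS1}. Minkowski estimates and rectifiability were obtained in \cite{FMS,DMSV,KW}. In the plane, Ghiraldin and Spolaor \cite{GS} bounded the number of singular points of multiplicity $Q$ by an exponential of the frequency, and left open whether this growth is optimal. To our knowledge their estimate has not been improved since.

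We show that the correct growth is linear. Moreover each point can be counted with its vanishing order, and the constant then depends neither on $Q$ nor on the target dimension. The notation is recalled in Section~\ref{s:prel}.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Let $f\in W^{1,2}(B_2,\I{Q}(\R^n))$ be $\D$-minimizing in $B_2\subset\R^2$, and suppose that $g=\sum_i\a{f_i-\etaa\circ f}$ is not identically $Q\a{0}$. Set
\[
Z:=\{x\in B_{1/2}\cap\sing(f)\,:\,f(x)=Q\a{p}\text{ for some }p\in\R^n\}\,.
\]
Then
\begin{equation}\label{e:main}
\sum_{x\in Z}I_g(x,0^+)\leq C\,I_g(0,2)\,,\qquad\text{and in particular}\qquad \cH^0(Z)\leq C\,Q\,I_g(0,2)\,.
\end{equation}
\end{theorem}

Points of lower multiplicity cannot be included, by \cite[Example 0.2]{GS}. Both inequalities in \eqref{e:main} are sharp, simultaneously in $Q$ and in the frequency.

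\begin{example}
For $Q\geq2$ and $k\geq1$ let $f(z)=\sum_{w^Q=z^k-4^{-k}}\a{w}\in\I{Q}(\C)$. This function is $\D$-minimizing because its graph is a complex curve (see \cite[Theorem 2.20]{Alm} or \cite{Spa}), and $\etaa\circ f=0$. The set $Z$ consists of $k$ points, each of frequency $1/Q$. On the other hand $I_f(0,2)$ is a weighted mean over $\de B_2$ of $\frac kQ\Real\frac{z^k}{z^k-4^{-k}}$, so that $I_f(0,2)\leq\frac{8k}{7Q}$.
\end{example}

For such holomorphic examples \eqref{e:main} follows from Jensen's formula. In general $\log|f|$ is not subharmonic, and no estimate at all follows from the Euler--Lagrange equations alone, as one sees from Scherk's singly periodic surface.

\begin{example}\label{ex:scherk}
Consider the $2$-valued function
\[
f(z)=\sum_{\zeta^2=1+e^{2z}}\a{\bigl(\log|1+\zeta|-\Real z,\ \log|e^z+\zeta|\bigr)}\in\I{2}(\R^2)\,.
\]
The two components are harmonic on the Riemann surface $\{\zeta^2=1+e^{2z}\}$ and odd in $\zeta$, and their $z$-derivatives are $-1/(2\zeta)$ and $e^z/(2\zeta)$. So the Hopf differential is constant, and $f$ is stationary for both outer and inner variations. Its frequency is therefore monotone, and $|f(z)|\leq C(1+|z|)$ gives $I_f(0,r)\leq1$ for all $r$. Yet every point of $i\pi(\mathbb Z+\frac12)$ is a branch point where $f=2\a{0}$. Hence the rescalings $f(kz)$ have frequency at most $1$ and arbitrarily many such points in $B_{1/2}$.
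\end{example}

For the critical set of a single valued harmonic function the linear bound in the plane is classical (see \cite{Han}). In higher dimension Lin \cite{Lin} conjectured a quadratic bound. After the exponential estimate of \cite{NV}, this was proved for harmonic functions up to a logarithmic factor in \cite{SZ}, and in full in \cite{FGJW}. Those two proofs use the analytic continuation of the function, which is obstructed here by the branch points. Our method is two dimensional: we do not address the multivalued problem for $m\geq3$, nor the best value of $C$.

The idea is to restore subharmonicity. Adding components to a map to cancel its Hopf differential is a known device \cite{Gr,Sch}, used for $Q$-valued maps in \cite{CLin,HS}. We let the added component be the identity map onto a nonpositively curved surface, whose metric has the form familiar from harmonic diffeomorphisms \cite{Wolf}. It is built from a logarithmic quantity similar to that of Dong \cite{Dong}. If $d_P$ is the distance in this metric from a set $P\subset Z$, then $\log(|g|^2+d_P^2)$ is subharmonic up to an error of mass $C\,\#P$, while the remaining points of $Z$ produce positive mass. We then choose $P$ at random, in the spirit of Clarkson and Shor \cite{CS}, and the gain exceeds the error by a logarithmic factor.

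There are five sections. After the preliminaries, we show that singular points force the differential to have rank two in a quantitative way; this is the step which fails in Example~\ref{ex:scherk}. We then construct the metric and estimate the Laplacian of $\log(|g|^2+d_P^2)$. The last section contains the covering and sampling arguments.

\section{Notation and preliminary results}\label{s:prel}

We follow \cite{DS1} and identify $\R^2$ with $\C$, writing $z=x+iy$ and $\de_z=\frac12(\de_x-i\de_y)$. The letters $C,c$ denote positive \emph{absolute} constants, which may change from line to line.

\begin{definition}
The space $\I{Q}(\R^n)$ consists of the sums $T=\sum_{i=1}^Q\a{p_i}$ of $Q$ Dirac masses. It carries the metric $\cG$ of the quotient of $(\R^n)^Q$ by permutations. We write $|T|:=\cG(T,Q\a{0})$ and $\etaa(T):=\frac1Q\sum_ip_i$.

A map $f\in W^{1,2}(\Omega,\I{Q}(\R^n))$ is \emph{$\D$-minimizing} if it minimizes $\int_\Omega|Df|^2$ among the maps with the same trace. A point is \emph{regular} if near it $f=\sum_i\a{f_i}$ with analytic $f_i$, any two of which are either identical or everywhere different. The other points form $\sing(f)$. Finally we set
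\[
H_f(z,r):=\int_{\de B_r(z)}|f|^2\,,\qquad I_f(z,r):=\frac{r\int_{B_r(z)}|Df|^2}{H_f(z,r)}\,,\qquad \Phi:=\sum_{i=1}^Q\de_zf_i\cdot\de_zf_i\,,
\]
where the product is complex bilinear. We call $I_f$ the \emph{frequency} and $\Phi\,dz^2$ the \emph{Hopf differential}.
\end{definition}

Minimality is conformally invariant. We will use the following known facts.

\begin{theorem}\label{t:known}
Let $f$ be $\D$-minimizing in a domain $\Omega\subset\C$.
\begin{itemize}
\item[(i)] $f$ is continuous, $\sing(f)$ is closed and discrete in $\Omega$, and near a regular point the $f_i$ are harmonic \cite[Theorems 0.9 \& 0.12]{DS1}.
\item[(ii)] $\etaa\circ f$ is harmonic and $\sum_i\a{f_i-\etaa\circ f}$ is $\D$-minimizing \cite[Lemma 3.23]{DS1}.
\item[(iii)] $\Delta|f|^2=2|Df|^2$ in distributions and $\Phi$ is holomorphic. These follow from the outer and inner variation formulas \cite[Proposition 3.1]{DS1}.
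\item[(iv)] Unless $f\equiv Q\a{0}$ near $z$, the function $I_f(z,\cdot)$ is well defined and nondecreasing, and $\frac d{dr}\log\frac{H_f(z,r)}r=\frac{2I_f(z,r)}r$ \cite[Theorem 3.15 \& Corollary 3.18]{DS1}.
\item[(v)] If $\etaa\circ f=0$ and $z$ is a singular point with $f(z)=Q\a{0}$, then $I_f(z,0^+)\geq1/Q$ \cite[Proposition 2.1]{GS}.
\end{itemize}
\end{theorem}

By (ii) we may replace $f$ with $g$ in Theorem~\ref{t:main}, so from now on we work under the following hypothesis.

\begin{ipotesi}\label{i:ip}
$f$ is $\D$-minimizing in a planar domain, $\etaa\circ f=0$, and $f\not\equiv Q\a{0}$.
\end{ipotesi}

The regular set is connected and $|f|^2$ is analytic on it, so $f$ does not vanish on any open set. It follows that $Z_f:=\{f=Q\a{0}\}$ is exactly the set of singular points of multiplicity $Q$. Our goal is to estimate the measure
\[
\mu_f:=\sum_{z\in Z_f}I_f(z,0^+)\,\delta_z\,.
\]

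Near a regular point we regard $f$ as a harmonic map into $\R^{nQ}$. For $v\in\C$ we have
\begin{equation}\label{e:pullback}
|Df\,v|^2=\tfrac12|Df|^2|v|^2+2\Real(\Phi v^2)\,,
\end{equation}
so the singular values $\sigma_-\leq\sigma_+$ of $Df$ satisfy
\begin{equation}\label{e:sigma}
\sigma_\pm^2=\tfrac12|Df|^2\pm2|\Phi|\,.
\end{equation}
In particular $4|\Phi|\leq|Df|^2$. Theorem~\ref{t:known}(iii) and the mean value inequality give
\begin{equation}\label{e:cacc}
r^2\sup_{B_r(z)}|\Phi|\leq C\int_{B_{3r/2}(z)}|Df|^2\leq C\sup_{B_{2r}(z)}|f|^2\,,
\end{equation}
and similarly for other fixed ratios of the radii. Combining this with (iv), for $z_0\in Z_f$ and $\alpha=I_f(z_0,0^+)$ we get
\begin{equation}\label{e:order}
|f(z)|^2+|z-z_0|^2|\Phi(z)|=O(|z-z_0|^{2\alpha})\qquad\text{as }z\to z_0\,.
\end{equation}

We will often use that isolated points are removable for subharmonic functions which are bounded above.

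\begin{lemma}\label{l:log}
On the regular set $\Delta\log|f|^2\geq-8|\Phi|/|f|^2$. Moreover the function
\[
h_0:=\tfrac12\log\bigl(2|f|^2+2|\Phi|\bigr)+|z|^2
\]
is subharmonic in the whole domain of $f$.
\end{lemma}

\begin{proof}
Since $|\nabla|f|^2|\leq2|f|\sigma_+$, we have $|f|^2\Delta\log|f|^2\geq2|Df|^2-4\sigma_+^2=-8|\Phi|$. Positive smooth functions $a,b$ satisfy $(a+b)\Delta\log(a+b)\geq a\Delta\log a+b\Delta\log b$. Taking $a=|f|^2$ and $b=|\Phi|$ (or using the first claim if $\Phi\equiv0$), we get $\Delta\log(|f|^2+|\Phi|)\geq-8$ outside a discrete set, which is removable.
\end{proof}

Next we record two elementary estimates. If $u\in W^{1,2}(B_b)$ is continuous and $0<a<b$, integration in polar coordinates gives $s\in(a,b)$ with
\begin{equation}\label{e:CL}
\osc_{\de B_s}u\leq C\bigl(\log\tfrac ba\bigr)^{-1/2}\|\nabla u\|_{L^2(B_b)}\,.
\end{equation}
Also, the means of $u$ on two circles $\de B_s,\de B_{s'}$ differ by at most $|\log(s/s')|^{1/2}\|\nabla u\|_{L^2}$.

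For a finite positive measure $\lambda$ on $B_{3/2}$ let $\lambda^*(z):=\frac1{2\pi}\int\log\frac{|z-w|}3\,d\lambda(w)$. Then $\Delta\lambda^*=\lambda$ and $\lambda^*\leq0$ in $B_{3/2}$.

\begin{lemma}\label{l:jensen}
Let $A>0$ and $\lambda(B_{3/2})\leq A$. Suppose that $u\leq A$ on $B_{3/2}$, that $v:=u+\lambda^*$ is subharmonic, and that $\sup_{\de B_s}u\geq-A$ for all $s\in[\frac12,1]$. Then
\[
\Delta v(B_{11/8})\leq CA\qquad\text{and}\qquad\int_1^{5/4}\inf_{\de B_s}v\,ds\geq-CA\,.
\]
\end{lemma}

\begin{proof}
From $|z-w|\geq\bigl||z|-|w|\bigr|$ and Fubini's theorem,
\begin{equation}\label{e:cartan}
\int_0^{3/2}\inf_{\de B_s}\lambda^*\,ds\geq-C\lambda(B_{3/2})\,.
\end{equation}
Hence $v(z_*)\geq-CA$ at some $z_*\in\overline B_1$. The function $A-v$ is nonnegative and superharmonic, so it dominates the Green potential of $\Delta v$ in $B_{3/2}$. Evaluating at $z_*$ gives the first claim.

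In $B_{11/8}$, write $A-v$ as a nonnegative harmonic function plus a Green potential. The harmonic part is at most $CA$ on $B_{5/4}$ by Harnack's inequality. The potential is at most $-\nu^*$, where $\nu$ is the restriction of $\Delta v$ to $B_{11/8}$. We conclude by \eqref{e:cartan} applied to $\nu$.
\end{proof}

\section{Singular points force nondegeneracy}

In this section we show that the zeros of $f$ produce a proportional amount of energy in the region where $\sigma_-$ is bounded below. We start with the case in which the zeros are enclosed by a level set of $|f|$.

\begin{lemma}\label{l:flux}
Let $f$ be as in Assumption~\ref{i:ip} in a neighborhood of $\overline B_t$, with $|f|>\ell>0$ on $\de B_t$. Set $\Omega_s:=B_t\cap\{|f|<s\}$ and $m:=\min\{1,\mu_f(B_t)\}$. Then for almost every $s\in(0,\ell)$
\begin{equation}\label{e:flux}
\int_{\Omega_s}|Df|^2\geq\pi s^2m-8\,|\Omega_s|\sup_{B_t}|\Phi|\,.
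\end{equation}
If in addition $|\Phi|\leq1$ on $B_t$ and $|\Omega_\ell|\leq\ell^2/4$, then
\begin{equation}\label{e:flux2}
\int_{\Omega_\ell\cap\{\sigma_->1\}}|Df|^2\geq\frac{\ell^2m}5\,.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $m>0$. Suppose that the regular level sets of a function $\varphi$ bound regions of area $V$. The coarea formula, the Cauchy--Schwarz inequality and the isoperimetric inequality give, at almost every level,
\begin{equation}\label{e:iso}
4\pi V\leq|V'|\int_{\{\varphi=\rm const\}}|\nabla\varphi|\,.
\end{equation}

For almost every $s$ the boundary of $\Omega_s$ is smooth and avoids $\sing(f)$. Let $z_j$ be the zeros of $f$ in $B_t$, and choose $0\leq\theta_j\leq I_f(z_j,0^+)$ with $\sum_j\theta_j=m/2$. Let $G_j$ be the Green function of $\Omega_s$, normalized by $-\Delta G_j=2\pi\delta_{z_j}$. By \eqref{e:iso} we have $|\{G_j>a\}|\leq e^{-2a}|\Omega_s|$, hence $\int_{\Omega_s}e^{G_j}\leq2|\Omega_s|$. By convexity, $W:=\exp(2\sum_j\theta_jG_j)$ satisfies $\int_{\Omega_s}W\leq2|\Omega_s|$. Also $W\in L^{3/2}(\Omega_s)$.

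The function $v:=|f|^2W$ is bounded by \eqref{e:order}. Outside $\sing(f)$, Lemma~\ref{l:log} gives
\[
\Delta v\geq v\,\Delta\log v\geq-8|\Phi|W\,.
\]
By removability this holds in distributions in $\Omega_s$. Therefore
\[
2\int_{\Omega_s}|Df|^2-2\pi s^2m=\int_{\de\Omega_s}\de_\nu v\geq-16\,|\Omega_s|\sup_{B_t}|\Phi|\,,
\]
which is \eqref{e:flux}.

Now set $V(s):=|\Omega_s|>0$ and $E(s):=\int_{\Omega_s}|Df|^2=s\int_{\de\Omega_s}|\nabla|f||$. By \eqref{e:iso}, $V'\geq4\pi sV/E$. If $E<12V$ almost everywhere in $(\ell/2,\ell)$, then $V'\geq s$ there and $V(\ell)\geq3\ell^2/8$, against the hypothesis. So there is $s\in(\ell/2,\ell)$ for which both $E\geq12V$ and \eqref{e:flux} hold, and thus $E\geq\frac35\pi s^2m$. By \eqref{e:sigma} we have $|Df|^2\leq6$ on $\{\sigma_-\leq1\}$. The integral in \eqref{e:flux2} is then at least $E-6V\geq E/2\geq\ell^2m/5$.
\end{proof}

The next lemma excludes the behavior at infinity of Example~\ref{ex:scherk}. The competitor reconnects the sheets on the two sides of a line. Averaging over all reconnections makes the argument uniform in $Q$ and $n$.

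\begin{lemma}\label{l:fold}
Let $U$ be a disk centered at the origin. There is no sequence $f_k\colon U\to\I{Q_k}(\R^{n_k})$ as in Assumption~\ref{i:ip} such that
\[
|f_k|\to|x|\ \text{ in }L^2(U)\,,\qquad|Df_k|^2\to1\ \text{ and }\ |\de_yf_k|^2\to0\ \text{ in }L^1(U)\,.
\]
\end{lemma}

\begin{proof}
The hypotheses are preserved by the rescalings $f_k(r\,\cdot)/r$. After rescaling and passing to a subsequence, Fubini's theorem gives a rectangle $R=[-1,1]\times[-b,b]\subset U$, with $b$ as large as we wish, such that $\de R$ avoids every $\sing(f_k)$ and the three convergences hold on $\de R$. In particular $|f_k|\to|x|$ uniformly on $\de R$, and $\eps_k:=\max_\pm|f_k(0,\pm b)|\to0$.

Take $\chi\in C_c^\infty(U,[0,1])$ with $\chi=1$ on $R$, and set
\[
\tilde f_k:=\sum_i\a{\bigl(1-\eps_k\chi/|f_k|\bigr)_+(f_k)_i}\,.
\]
Then $|\de_e\tilde f_k|\leq|\de_ef_k|+\eps_k|\de_e\chi|$ in every direction $e$. Moreover $\etaa\circ\tilde f_k=0$, $\tilde f_k=f_k$ near $\de U$, and $\tilde f_k(0,\pm b)=Q_k\a{0}$.

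Fix $k$ and write $Q=Q_k$. Following the sheets of $f_k$ along the arc $\de R\cap\{x\geq0\}$ gives a Lipschitz selection $u=(u_1,\dots,u_Q)$ of $\tilde f_k$. It vanishes at the endpoints, and we extend it by zero to all of $\de R$. We extend it to $R$ by
\[
\bar u(x,y):=\frac{1+x}2\,u(1,y)+\sum_\pm(\pm y-b+1)_+\Bigl(u(x,\pm b)-\frac{1+x}2\,u(1,\pm b)\Bigr)\,.
\]
Then $\sum_i\bar u_i=0$. On $\{|y|\leq b-1\}$ we have $|\de_x\bar u|^2\leq\frac14+o(1)$ and $\int|\de_y\bar u|^2=o(1)$. The two ends of $R$ carry energy at most $C+o(1)$. Hence $\int_R|D\bar u|^2\leq b+C+o(1)$. In the same way the arc $\de R\cap\{x\leq0\}$ gives a map $\bar v$ with the same bound.

For every permutation $\pi$, the map $\sum_i\a{\bar u_i+\bar v_{\pi(i)}}$ agrees with $\tilde f_k$ on $\de R$. The mean over $\pi$ of $\sum_iD\bar u_i:D\bar v_{\pi(i)}$ is $Q^{-1}\sum_iD\bar u_i:\sum_jD\bar v_j=0$. So for some $\pi$ this map has energy at most $2b+C+o(1)$. Glue it to $\tilde f_k$ outside $R$. The minimality of $f_k$ gives
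\[
4b+o(1)=\int_R|Df_k|^2\leq2b+C+o(1)\,,
\]
which is false for $b$ large.
\end{proof}

\begin{proposition}[Nondegeneracy]\label{p:nd}
For every $a>0$ there is $K=K(a)\geq1$, independent of $Q$ and $n$, with the following property. If $f$ is as in Assumption~\ref{i:ip} in $B_2$, with $|\Phi|\leq1$ and $\sup_{B_1}|f|\geq a$, then
\[
\int_{B_2\cap\{|f|\leq K,\ \sigma_-\geq1/K\}}|Df|^2\geq\frac1K\min\{1,\mu_f(B_1)\}\,.
\]
\end{proposition}

\begin{proof}
Suppose that $f_k$, with Hopf differential $\Phi_k\,dz^2$, violates the conclusion for $K=k$. Then $\mu_{f_k}(B_1)>0$, and \eqref{e:flux2} shows that
\begin{itemize}
\item[$(*)$] for no fixed $\ell>0$ are there, for infinitely many $k$, radii $t_k\in(1,2)$ with $|f_k|>\ell$ on $\de B_{t_k}$ and $|B_{t_k}\cap\{|f_k|<\ell\}|\leq\ell^2/4$.
\end{itemize}

\emph{Step 1: a uniform bound.} Where $\sigma_-<1/k$ we have $|Df_k|^2\leq6$. So $\min\{|f_k|,k\}$ has Dirichlet energy at most $24\pi+1$. By \eqref{e:CL}, its oscillation on some circle $\de B_{t_k}$, with $t_k\in(\frac32,2)$, is at most $C$. If $\max_{\de B_{t_k}}|f_k|$ were unbounded, we would contradict $(*)$ with $\ell=8$. By the maximum principle, $|f_k|$ is thus uniformly bounded on $B_{3/2}$. Consequently $\int_{B_{3/2}}\sigma_-(Df_k)^2\to0$.

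\emph{Step 2: the limit.} Along a subsequence, $\Phi_k\to\Phi_\infty$ locally uniformly, and $|f_k|\to u$ strongly in $L^2(B_{3/2})$ and weakly in $W^{1,2}(B_{3/2})$. By \eqref{e:sigma}, $|Df_k|^2\to4|\Phi_\infty|$ in $L^1(B_{3/2})$. Hence $\Delta u^2=8|\Phi_\infty|$, and $u$ is continuous. The mean value inequality and $\sup_{B_1}|f_k|\geq a$ give $u\not\equiv0$.

Suppose that $u\geq2\ell>0$ on $\overline B_{5/4}$. Then $|B_{5/4}\cap\{|f_k|<\ell\}|\to0$. By Fubini's theorem there are $t_k\in(1,\frac54)$ such that on $\de B_{t_k}$ the functions $|f_k|$ are bounded in $W^{1,2}$ and $|f_k|-u\to0$ in $L^2$. The convergence is then uniform on these circles, contradicting $(*)$. So $u(z_0)=0$ for some $z_0\in\overline B_{5/4}$. By the strong minimum principle, $\Phi_\infty\not\equiv0$.

\emph{Step 3: the limit is a fold.} Near any point where $\Phi_\infty\neq0$ there is a conformal coordinate, still written $x+iy$, in which $\Phi_\infty=\frac14$. In this coordinate $|Df_k|^2\to1$ in $L^1$. By \eqref{e:pullback}, also $|\de_yf_k|^2=\frac12|Df_k|^2-2\Real\Phi_k\to0$ in $L^1$. Hence $\de_yu=0$. In other words, $u$ is constant along the curves on which $\Phi_\infty\,dz^2$ is negative.

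At least one such curve passes through $z_0$ or ends there, since $\Phi_\infty\,dz^2=\zeta^jd\zeta^2$ for a suitable coordinate $\zeta$ centered at $z_0$ and some $j\geq0$. So $u$ vanishes at a point where $\Phi_\infty\neq0$. Center the coordinate $x+iy$ there. Then $\de_x^2u^2=2$ and $u(0)=0$, which together with $u^2\geq0$ give $u=|x|$. This contradicts Lemma~\ref{l:fold}.
\end{proof}

\section{A nonpositively curved metric}

In the rest of the paper $f$ is as in Assumption~\ref{i:ip} in $B_2$. We normalize $H_f(0,2)=1$ and set
\[
N:=1+I_f(0,2)\,,\qquad Z:=Z_f\cap B_{1/2}\,.
\]
The set $Z$ is finite. By Theorem~\ref{t:known}(iii), (iv) and \eqref{e:cacc},
\begin{equation}\label{e:growth}
|f|^2+|\Phi|\leq C\ \text{ on }B_{15/8}\,,\qquad\max_{\de B_s}|f|^2\geq\frac1{4\pi}\Bigl(\frac s2\Bigr)^{2I_f(0,2)}\quad\text{for }0<s<2\,.
\end{equation}
So Lemma~\ref{l:jensen} applies to $h_0$, with $\lambda=0$ and $A=CN$, and gives
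\begin{equation}\label{e:h0}
\Delta h_0(B_{11/8})\leq CN\,,\qquad\int_1^{5/4}\inf_{\de B_s}h_0\,ds\geq-CN\,.
\end{equation}

Fix once and for all a smooth convex nondecreasing function $\beta$ on $[0,\frac74)$ such that $\beta=0$ on $[0,\frac34]$, $\beta(1)\geq1$, and $\beta(s)\geq-\log(\frac74-s)$ near $\frac74$. Let $\varphi_\tau$ be a standard radial mollifier supported in $B_\tau$, with $\tau\leq\frac1{16}$. On $B_{7/4}$ we define
\begin{equation}\label{e:metric}
\begin{gathered}
h:=h_0*\varphi_\tau+C_0N\beta(|z|)\,,\\
\fg:=\bigl|e^hdz-e^{-h}\overline\Phi\,d\bar z\bigr|^2=\bigl(e^{2h}+e^{-2h}|\Phi|^2\bigr)|dz|^2-2\Real(\Phi\,dz^2)\,.
\end{gathered}
\end{equation}
The absolute constant $C_0\geq1$ is chosen in Proposition~\ref{p:metric}. The parameter $\tau$ is chosen in Proposition~\ref{p:gain}, and no constant depends on it.

The function $h$ is smooth and subharmonic, and $h\geq h_0$. Thus $e^{2h}\geq2|\Phi|$, so $\fg$ is a smooth metric with
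\begin{equation}\label{e:qc}
\tfrac12e^h|v|\leq|v|_\fg\leq\tfrac32e^h|v|\,,\qquad dA_\fg\geq\tfrac34e^{2h}\,dx\,dy\,.
\end{equation}
We write $d$ for its distance, $\bB_t(z)$ for its open balls, $\nabla^\fg$ for its connection and gradient, and $\kappa:=\Delta h\,dx\,dy$. The symbols $\Delta$, $\nabla$, $B_r(z)$ and $\cH^1$ remain Euclidean.

\begin{proposition}\label{p:metric}
The metric $\fg$ is complete and its curvature form is $-\kappa\leq0$. Every smooth function $\psi$ satisfies
\begin{equation}\label{e:harmonic}
\Delta\psi={\rm Hess}_\fg\psi(\de_x,\de_x)+{\rm Hess}_\fg\psi(\de_y,\de_y)\,.
\end{equation}
Moreover, for a suitable $C_0$:
\begin{itemize}
\item[(i)] $\kappa(B_{5/4})\leq CN$, and the $d$-diameter of $B_{3/2}$ is at most $e^{CN}$;
\item[(ii)] $\bB_{d(z,z')}(z)\subset B_{5/4}$ for all $z,z'\in B_{1/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
Completeness follows from the growth of $\beta$, since $h_0*\varphi_\tau$ is bounded on $B_{7/4}$. Let $\omega:=e^hdz-e^{-h}\overline\Phi\,d\bar z$. As $\Phi$ is holomorphic,
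\[
d\omega=(\de_{\bar z}h\,d\bar z-\de_zh\,dz)\wedge\omega\,.
\]
The $1$-form in parentheses is purely imaginary and does not involve $\Phi$. So the connection form of the coframe $\omega$, and hence the curvature form, are those of $e^{2h}|dz|^2$. The latter curvature form is $-\kappa$.

Differentiating $\fg(\de_z,\de_z)=-\Phi$ in $\bar z$ gives $\fg(\nabla^\fg_{\de_{\bar z}}\de_z,\de_z)=0$. The vector $4\nabla^\fg_{\de_{\bar z}}\de_z=\nabla^\fg_{\de_x}\de_x+\nabla^\fg_{\de_y}\de_y$ is real, so it vanishes. This proves \eqref{e:harmonic}.

Claim (i) follows from \eqref{e:growth} and \eqref{e:h0}. For (ii), the $d$-diameter of $B_{1/2}$ is at most an absolute constant independent of $C_0$. On the other hand, \eqref{e:h0} and Jensen's inequality give
\[
d(\de B_1,\de B_{5/4})\geq\frac12\int_1^{5/4}\inf_{\de B_s}e^h\,ds\geq\frac18e^{(C_0-C)N}\,,
\]
and it suffices to take $C_0$ large.
\end{proof}

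Thus $(B_{7/4},\fg)$ is a Cartan--Hadamard surface. We will use its standard properties (see \cite[Chapter 6]{Pet}). Any two points are joined by a unique geodesic. The function $d_p:=d(\cdot,p)$ has a smooth square, with ${\rm Hess}_\fg d_p^2\geq2\fg$. A geodesic triangle with sides $a,b,c$ and angle $\gamma$ opposite to $c$ satisfies $c^2\geq a^2+b^2-2ab\cos\gamma$.

On balls with little curvature, the conformal factor is doubling.

\begin{lemma}\label{l:doubling}
Let $z\in B_{1/2}$ and $t>0$, and let $r$ be the radius for which $r\sup_{B_r(z)}e^h=t$. If $\kappa(\bB_{2t}(z))\leq1$, then $\sup_{B_{r/400}(z)}e^h\geq c\,t/r$.
\end{lemma}

\begin{proof}
The radius $r$ exists and is unique because $h\to\infty$ at $\de B_{7/4}$. By the Gauss--Bonnet formula, the $\fg$-length of $\de\bB_s(z)$ has derivative $2\pi+\kappa(\bB_s(z))$. So it is at most $8s$ for $s\leq2t$, and \eqref{e:qc} gives $\int_{\bB_{2t}(z)}e^{2h}\leq\frac{64}3t^2$.

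If $B_{4r}(z)\subset\bB_{2t}(z)$, the mean value inequality for $e^{2h}$ would give $\sup_{B_r(z)}e^{2h}\leq\frac{64}{27\pi}t^2/r^2<t^2/r^2$, which is false. The complement of $\bB_{2t}(z)$ in $\C$ is connected and unbounded. Hence it meets every circle $\de B_s(z)$ with $s\geq4r$.

Define $\eps\in(0,1)$ by $\eps t=\frac32\cdot\frac r{400}\sup_{B_{r/400}(z)}e^h$, so that $B_{r/400}(z)\subset\bB_{\eps t}(z)$. Let $u$ be $\log(d_z/(\eps t))$ truncated between $0$ and $L:=\log(2/\eps)$, and extended by $L$ to $\C$. Its Dirichlet energy with respect to $\fg$ is at most $8L$, so $\|\nabla u\|_{L^2}^2\leq CL$ by \eqref{e:qc}. Now $u=0$ on $B_{r/400}(z)$, while $u$ attains the value $L$ on each $\de B_s(z)$ with $s\in(4r,5r)$. By \eqref{e:CL} and the estimate following it, $L\leq C\sqrt L$. Therefore $\eps\geq c$.
\end{proof}

\section{Subharmonicity up to a small error}

For a nonempty $P\subset Z$ we set
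\[
d_P:=\min_{p\in P}d_p\,,\qquad U_P:=\log\bigl(|f|^2+d_P^2\bigr)\,.
\]
We first show that the negative part of $\Delta U_P$ is controlled by the cardinality of $P$ alone.

\begin{proposition}[Mass bound]\label{p:mass}
In $B_{3/2}$ we have $\Delta U_P=\nu_P-\lambda_P$, where $\nu_P,\lambda_P$ are positive measures with
\begin{equation}\label{e:mass}
\lambda_P(B_{3/2})\leq36\pi\,\#P\,,\qquad\nu_P(B_{5/4})\leq C(N+\#P)\,.
\end{equation}
Moreover, for every $K\geq1$,
\begin{equation}\label{e:density}
\nu_P\geq\frac{|Df|^2}{72K^2d_P^2}\,dx\,dy\qquad\text{on }\Bigl\{\sigma_-\geq\frac{e^h}K\,,\ |f|\leq\frac{d_P}{6K}\Bigr\}\,.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a single pole.} Fix $p\in P$ and let $T:=|f|^2+d_p^2$. At a regular point $z$ consider the Euclidean space $\R^{nQ}\oplus(\R^2,\fg_z)$, the vector $Y:=(f,d_p\nabla^\fg d_p)$, and the linear map $Lv:=(Df\,v,v)$. By \eqref{e:pullback} and \eqref{e:metric}, $L$ is conformal:
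\[
|Lv|^2=\Lambda^2|v|^2\,,\qquad\Lambda^2:=\tfrac12|Df|^2+e^{2h}+e^{-2h}|\Phi|^2\,.
\]
Split $Y=Y^\top+Y^\perp$ with respect to the image of $L$. We have $|Y|^2=T$ and $dT(v)=2\langle Y,Lv\rangle$, so $|\nabla T|^2=4\Lambda^2|Y^\top|^2$. By \eqref{e:harmonic} and the Hessian comparison, $\Delta T\geq4\Lambda^2$. Therefore
\begin{equation}\label{e:single}
\Delta\log T\geq\frac{4\Lambda^2|Y^\perp|^2}{T^2}\geq0\,.
\end{equation}

Suppose now that $\sigma_-\geq e^h/K$ and $|f|\leq d_p/(6K)$ at $z$, and let $v\in\R^2$. If $|v|_\fg\leq d_p/2$, the second component of $Y-Lv$ has length at least $d_p/2$. Otherwise $|v|\geq e^{-h}d_p/3$ and $|Df\,v|\geq d_p/(3K)$, so the first component has length at least $d_p/(6K)$. Hence $|Y^\perp|\geq d_p/(6K)$. Since $T\leq2d_p^2$, we get
\begin{equation}\label{e:single2}
\Delta\log T\geq\frac{|Df|^2}{72K^2d_p^2}\,.
\end{equation}

\emph{Step 2: two poles.} Let $p\neq q$, $l:=d(p,q)/2$ and $\Gamma:=\{d_p=d_q\}$. On $\Gamma$ the unit vectors $\nabla^\fg d_p$ and $\nabla^\fg d_q$ are different, since otherwise the same geodesic segment would end at both $p$ and $q$. Let $2\vartheta\in(0,\pi]$ be their angle. Then $\Gamma$ is a smooth properly embedded curve. Along it $|\nabla^\fg(d_p-d_q)|_\fg=2\sin\vartheta$, and the derivative of $d_p$ with respect to $\fg$-arclength is $\pm\cos\vartheta$.

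This derivative vanishes only at the midpoint of $p$ and $q$. As $d_p$ is proper, it has a minimum on each component of $\Gamma$. So $\Gamma$ consists of two arcs issuing from the midpoint, on each of which $t=d_p$ increases from $l$ to $\infty$. The comparison for triangles gives $\sin\vartheta\leq l/t$. By \eqref{e:qc}, the product of the norm of a gradient and the length element changes by a factor at most $3$ when passing from $\fg$ to the Euclidean metric. Thus
\begin{equation}\label{e:edge}
\int_\Gamma\frac{|\nabla(d_p^2-d_q^2)|}{d_p^2}\,d\cH^1\leq3\cdot2\int_l^\infty\frac{4l\,dt}{t\sqrt{t^2-l^2}}=12\pi\,.
\end{equation}

\emph{Step 3: counting the edges.} At a point equidistant from three points of $P$, the three gradients are distinct unit vectors, hence affinely independent. So such points form a closed discrete set $V$. Let $\Gamma_{pq}$ be the set of points whose nearest points in $P$ are exactly $p$ and $q$.

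For each nonempty $\Gamma_{pq}$, pick one of its points and join it to $p$ and to $q$ by geodesics. Every interior point of the geodesic ending at $p$ has $p$ as its only nearest point in $P$. Indeed, a second one would give a minimizing curve with a corner. It follows that the resulting arcs from $p$ to $q$ meet only at their endpoints. They draw a simple planar graph with vertex set $P$. By Euler's formula, at most $3\,\#P$ of the sets $\Gamma_{pq}$ are nonempty.

\emph{Step 4: conclusion.} Let $\lambda_P$ be the measure on $B_{3/2}$ which equals
\[
\frac{|\nabla(d_p^2-d_q^2)|}{|f|^2+d_P^2}\,\cH^1
\]
on each $\Gamma_{pq}$ and vanishes elsewhere. Steps 2 and 3 give the first bound in \eqref{e:mass}. The potential $\lambda_P^*$ is continuous, since $\lambda_P$ has bounded density on finitely many smooth curves.

Outside the discrete set $V\cup\sing(f)$, the function $U_P$ is locally either smooth or the minimum of two smooth functions crossing transversally. There the singular part of $\Delta U_P$ is $-\lambda_P$, and the absolutely continuous part is nonnegative by \eqref{e:single}. By removability $U_P+\lambda_P^*$ is subharmonic in $B_{3/2}$. Let $\nu_P$ be its Laplacian. Then \eqref{e:density} follows from \eqref{e:single2}.

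Finally, $U_P\leq CN$ on $B_{3/2}$ by \eqref{e:growth} and Proposition~\ref{p:metric}(i), and $U_P\geq\log|f|^2$. So Lemma~\ref{l:jensen} applies with $A=C(N+\#P)$ and gives the second bound in \eqref{e:mass}.
\end{proof}

Next we bound $\nu_P$ from below near the zeros which do not belong to $P$. Given $\eta\in(0,\frac18]$ and $z\in Z\setminus P$, define $r(z)$ and $\rho(z)$ by
\begin{equation}\label{e:r}
r(z)\sup_{B_{r(z)}(z)}e^h=\eta\,d_P(z)\,,\qquad\rho(z):=\frac{r(z)}{100}\,.
\end{equation}
Since $r(z)\leq\frac74$, we have $B_{2\rho(z)}(z)\subset B_{3/4}$. By \eqref{e:qc},
\begin{equation}\label{e:dP}
\tfrac12d_P(z)\leq d_P\leq2d_P(z)\qquad\text{on }B_{r(z)}(z)\,.
\end{equation}

\begin{proposition}[Local gain]\label{p:gain}
There is an absolute $\eta\in(0,\frac18]$ such that the following holds if $\tau$ is small enough, depending on $f$. For every nonempty $P\subset Z$ and every $z\in Z\setminus P$ with $\kappa(\bB_{d_P(z)/4}(z))\leq1$,
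\[
\nu_P\bigl(B_{2\rho(z)}(z)\bigr)\geq c\,\min\bigl\{1,\mu_f(B_{\rho(z)}(z))\bigr\}\,.
\]
\end{proposition}

\begin{proof}
We have $e^h\geq e^{h_0}$, and $e^{h_0}$ is continuous and positive outside a discrete set. So the $d$-distances between distinct points of $Z$ are bounded below independently of $\tau$. Also $e^h\leq C$ on $B_{3/4}$. Hence, for any given $\eta$, the radii $r(z)$ are bounded below independently of $\tau$, $P$ and $z$. We may therefore choose $\tau$ so that $\tau\leq\rho(z)/4$ in all cases.

Write $r=r(z)$, $\rho=\rho(z)$ and $t=\eta\,d_P(z)$. Lemma~\ref{l:doubling} gives $\sup_{B_{\rho/4}(z)}e^h\geq ct/r$. On this ball $h=h_0*\varphi_\tau$, so
\[
\sup_{B_{\rho/2}(z)}\bigl(|f|^2+|\Phi|\bigr)\geq c\,t^2/r^2\,.
\]
By \eqref{e:cacc} and $\rho\leq1$ we obtain $\sup_{B_\rho(z)}|f|\geq ct$. The rescaled map
\[
\tilde f(\xi):=\frac{100}t\,f(z+\rho\xi)\,,\qquad\xi\in B_2\,,
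\]
thus satisfies $\sup_{B_1}|\tilde f|\geq a$ for an absolute $a>0$ which does not depend on $\eta$. Its Hopf differential has modulus $r^2|\Phi|/t^2\leq r^2e^{2h}/t^2\leq1$.

Let $K=K(a)$ be given by Proposition~\ref{p:nd}. Scaling back, we find a set $E\subset B_{2\rho}(z)$ on which $|f|\leq Kt/100$ and $\sigma_-\geq t/(Kr)\geq e^h/K$, and such that
\[
\int_E|Df|^2\geq\frac{t^2}{10^4K}\min\{1,\mu_f(B_\rho(z))\}\,.
\]
Choose $\eta:=1/(8K^2)$. By \eqref{e:dP} we have $|f|\leq d_P/(6K)$ on $E$, and the claim follows from \eqref{e:density} and \eqref{e:dP}.
\end{proof}

\section{Covering, random sampling and the proof of Theorem \ref{t:main}}

Fix $\eta$ and $\tau$ as in Proposition~\ref{p:gain}. Let $w$ be the measure on $Z$ with weights $w(z):=\min\{1,I_f(z,0^+)\}$. For nonempty $P\subset Z$ define
\[
m_P(z):=w\bigl(\bB_{d_P(z)}(z)\bigr)\,,\qquad\Sigma(P):=\sum_{z\in Z\setminus P}\frac{w(z)}{1+m_P(z)}\,,
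\]
and set $\Sigma(\emptyset):=0$.

\begin{proposition}\label{p:cover}
There is an absolute constant $C_1\geq1$ such that $\Sigma(P)\leq C_1(N+\#P)$ for every $P\subset Z$.
\end{proposition}

\begin{proof}
Let $P\neq\emptyset$. Let $Z'$ be the set of $z\in Z\setminus P$ with $\kappa(\bB_{d_P(z)/4}(z))>1$, and let $Z''$ be the rest of $Z\setminus P$. We will use twice the following observation. If $F\subset Z\setminus P$ and $F\subset\bB_{d_P(z)}(z)$ for all $z\in F$, then
\begin{equation}\label{e:clique}
\sum_{z\in F}\frac{w(z)}{1+m_P(z)}\leq\frac{w(F)}{1+w(F)}\leq\min\{1,w(F)\}\,.
\end{equation}

Given a point $\xi$, let $F_\xi$ be the set of $z\in Z'$ with $\xi\in\bB_{d_P(z)/4}(z)$. For $z,z'\in F_\xi$ we have
\[
d(z,z')<\tfrac14\bigl(d_P(z)+d_P(z')\bigr)\leq\tfrac12d_P(z)+\tfrac14d(z,z')\,,
\]
so $d(z,z')<d_P(z)$ and \eqref{e:clique} applies to $F_\xi$. Integrating in $\xi$ with respect to $\kappa$, and using Proposition~\ref{p:metric}(i) and (ii), we get
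\[
\sum_{z\in Z'}\frac{w(z)}{1+m_P(z)}\leq\sum_{z\in Z'}\frac{w(z)\,\kappa(\bB_{d_P(z)/4}(z))}{1+m_P(z)}\leq\kappa(B_{5/4})\leq CN\,.
\]

To treat $Z''$, note that by \eqref{e:r} and \eqref{e:dP},
\begin{equation}\label{e:slow}
|z-z'|\leq r(z)/2\quad\Longrightarrow\quad r(z')\geq r(z)/2\,.
\end{equation}
Choose $z_1,z_2,\dots\in Z''$ inductively, taking for $z_j$ a point with the largest $\rho$ among those not covered by the balls $B_{\rho_i}(z_i)$, $i<j$, where $\rho_i:=\rho(z_i)$. These balls cover $Z''$, and for $i<j$ we have $\rho_j\leq\rho_i\leq|z_i-z_j|$. If $B_{2\rho_i}(z_i)$ meets $B_{2\rho_j}(z_j)$, then $\rho_j\geq\rho_i/2$ by \eqref{e:slow}. Hence each point lies in at most $C$ of the balls $B_{2\rho_j}(z_j)$.

The $d$-diameter of $B_{\rho_j}(z_j)$ is at most $\frac3{100}\eta\,d_P(z_j)$. By \eqref{e:dP}, the bound \eqref{e:clique} therefore applies to $F=Z''\cap B_{\rho_j}(z_j)$. Propositions~\ref{p:gain} and~\ref{p:mass} now give
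\[
\sum_{z\in Z''}\frac{w(z)}{1+m_P(z)}\leq C\sum_j\nu_P\bigl(B_{2\rho_j}(z_j)\bigr)\leq C\nu_P(B_{5/4})\leq C(N+\#P)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The second inequality in \eqref{e:main} follows from the first by Theorem~\ref{t:known}(v). So we must show that $\mu_f(B_{1/2})\leq C\,I_f(0,2)$.

\emph{Step 1: $W:=w(Z)\leq CN$.} Define the absolute constant $q$ by $\log\frac1{4q}=4C_1$. We may assume that $W\geq\frac1{2q}$. Choose $P\subset Z$ at random, including each $z$ independently with probability $q\,w(z)$. Then $\mathbb E\,\#P=qW$.

Fix $z\in Z$ and list the other points as $z_1,z_2,\dots$ in order of nondecreasing $d$-distance from $z$. Set $s_k:=w(z)+w(z_1)+\dots+w(z_k)$, so that $s_0\leq1$. Consider the disjoint events
\[
\mathcal E_k:=\{z,z_1,\dots,z_{k-1}\notin P\,,\ z_k\in P\}\,.
\]
On $\mathcal E_k$ we have $m_P(z)\leq s_{k-1}$. The probability of $\mathcal E_k$ is at least $(1-qs_{k-1})\,q\,(s_k-s_{k-1})$. Summing over the $k$ with $s_{k-1}\leq\frac1{2q}$, we find that the expected contribution of $z$ to $\Sigma(P)$ is at least
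\[
w(z)\,\frac q2\sum_k\frac{s_k-s_{k-1}}{1+s_{k-1}}\geq w(z)\,\frac q2\int_1^{1/(2q)}\frac{ds}{1+s}\geq w(z)\,\frac q2\log\frac1{4q}=2C_1q\,w(z)\,.
\]
Summing over $z$ and using Proposition~\ref{p:cover},
\[
2C_1qW\leq\mathbb E\,\Sigma(P)\leq C_1(N+qW)\,.
\]
Hence $W\leq N/q$.

\emph{Step 2: points of high frequency.} Let $z\in Z$ and $\alpha=I_f(z,0^+)>1$. By \eqref{e:order}, $h_0\leq(\alpha-1)\log|\cdot-z|+O(1)$ near $z$. So $\Delta h_0$ has an atom of mass at least $2\pi(\alpha-1)$ at $z$. By \eqref{e:h0} and Step 1,
\[
\mu_f(B_{1/2})=W+\sum_{z\in Z}\bigl(I_f(z,0^+)-1\bigr)_+\leq CN=C\bigl(1+I_f(0,2)\bigr)\,.
\]
This proves the theorem unless $I:=I_f(0,2)$ is smaller than an absolute constant of our choice.

\emph{Step 3: small frequency.} We have $\int_{B_2}|Df|^2=I/2$, and so $|\Phi|\leq CI$ on $B_{3/2}$. By \eqref{e:CL} there is $t\in(1,\frac32)$ with $\osc_{\de B_t}|f|\leq C\sqrt I$. By \eqref{e:growth}, $\max_{\de B_t}|f|\geq\frac18$ when $I\leq1$. Thus $|f|>\frac1{10}$ on $\de B_t$ if $I$ is small. Applying \eqref{e:flux} at a level $s\in(\frac1{20},\frac1{10})$ gives
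\[
\min\{1,\mu_f(B_{1/2})\}\leq CI\,.
\]
For small $I$ the right hand side is less than $1$, and therefore $\mu_f(B_{1/2})\leq CI$.
\end{proof}

\end{document}
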